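\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Identification and Estimation of Generalized Roy Models without Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized Roy model, workers choose sectors on the basis of potential earnings and unobserved tastes, and earnings are recorded only in the chosen sector. Nonparametric identification of the joint distribution of potential earnings has relied on instruments, auxiliary measurements, or independence across sectors. I show that none of these is needed when the taste shocks are logit or nested logit. With any number of sectors and arbitrarily dependent skills, one cross-section identifies the nonparametric earnings equations, the marginal utility of earnings, the nonpecuniary value of each sector, and the joint distribution of potential earnings. Every covariate may enter every equation, and the choice probabilities need only vary in a small open set. The main regularity condition is that one tail of earnings be thinner than every exponential. An explicit counterexample shows that no fixed exponential moment can replace it. I also give a consistent minimum distance estimator.
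\end{abstract}

\section{Introduction}

Roy (1951) explained the distribution of earnings by the sorting of workers whose skills differ across sectors. The joint distribution of those skills determines how many workers would gain from moving and whether the best workers in one sector are also the best in another. Yet each worker reveals a single coordinate of it. Heckman and Honor\'e (1990) identified the joint distribution when workers maximize earnings alone and excluded variables have large support. Once unobserved tastes also affect choices, even ideal instruments leave the dependence between potential outcomes unidentified in general (Abbring and Heckman, 2007; French and Taber, 2011). Applied work commonly takes these tastes to be logit or nested logit shocks (Kennan and Walker, 2011; Lamadon, Mogstad and Setzler, 2022). To my knowledge, it has remained open whether choices and accepted earnings identify this model when skills are correlated.

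This paper shows that they do. Potential outcomes are unknown functions of the covariates plus additive skills with an unknown joint distribution. Utility combines the outcome, weighted by an unknown coefficient, with an unknown nonpecuniary component and a taste shock. I establish point identification of all these objects without exclusion restrictions, large support, or genericity conditions. When part of earnings is unforeseen, the preference parameters and the joint distribution of ex ante returns remain identified.

The argument has three steps. First, logit selection changes the distribution of skills by a bounded likelihood ratio, which cannot imitate a translation of a thin-tailed distribution. This separates covariate effects from selection. Second, the selected distributions are analytic in the choice probabilities, so local variation reveals what would be observed under any restricted menu of sectors. The third step is the main one. On a two-sector menu, two equivalent structures are linked by an unknown change of the utility index. I continue this change of index to a complex strip and show that it maps the strip onto itself. The Schwarz lemma then forces it to be a translation, and the joint distribution follows by deconvolution.

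The tail condition cannot be relaxed to an exponential moment of any fixed order. I construct a model with comparative advantage that generates exactly the same data as a model with no selection on unobservables, although the two have different earnings equations.

This paper belongs to the literature on nonparametric Roy models. Lee and Lewbel (2013) remove exclusion restrictions when selection depends on outcomes alone. Bayer, Khan and Timmins (2011), D'Haultf{\oe}uille and Maurel (2013a), and Lee and Park (2023) add nonpecuniary components that contain no separate unobserved taste. Mourifi\'e, Henry and M\'eango (2020) derive bounds. With unobserved tastes, Carneiro, Hansen and Heckman (2003) obtain the joint distribution from a factor structure and additional measurements. The closest work is Wu and Xin (2024). They allow nonseparable outcomes and general probabilistic selection, but require outcomes to be independent across alternatives given observed and latent characteristics. They recover the latent characteristics from instruments and note that the remaining dependence is in general not identified. I impose additivity and logit tastes, and leave the dependence unrestricted.

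Several ingredients come from earlier work. D'Haultf{\oe}uille and Maurel (2013b) use outcome tails in place of instruments, assuming that selection becomes independent of the covariates at infinity. Arellano and Bonhomme (2017) extrapolate analytically in the propensity score, given an instrument. Kim (2026, Proposition~2) continues a Gumbel selection correction analytically and uses its boundary limit to identify linear outcome equations without exclusions. My second step applies this continuation technique to the entire selected distribution. Fox, Kim, Ryan and Bajari (2012) and Wang (2023) use the analyticity of mixed logit probabilities to recover mixing distributions from choice data.

Section~\ref{sec:model} states the model and the identification results. Section~\ref{sec:est} treats estimation, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs.

\section{The Generalized Roy Model}\label{sec:model}

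An individual with covariates $X\in\R^{d}$ chooses among $J\ge2$ alternatives. Outcomes are recorded for the first $K$ of them, $1\le K\le J$. Any others represent nonparticipation. Potential outcomes and utilities are
\begin{align}
Y_k^*&=\mu_k(X)+e_k,\qquad e_k=\varepsilon_k+\nu_k, && k=1,\dots,K,\\
U_j&=\alpha\{\mu_j(X)+\varepsilon_j\}+c_j(X)+\xi_j, && j=1,\dots,J,
\end{align}
with $\mu_j=0$ for $j>K$. The individual knows the skills $\varepsilon$ and the tastes $\xi$. The shocks $\nu$ are unforeseen or are measurement errors, and \emph{perfect foresight} is the restriction $\nu=0$. The functions $\mu_k$ and $c_j$ are only required to be measurable. The econometrician observes $X$, the choice $D=\arg\max_jU_j$, and $Y=Y_D^*$ when $D\le K$.

\begin{assumption}[Model]\label{a:model}
(i) The four vectors $X$, $\varepsilon$, $\nu$ and $\xi$ are mutually independent; (ii) the $\xi_j$ are i.i.d.\ standard Gumbel; (iii) $\alpha\ne0$, $c_1=0$, and $E[\nu_k]=E[\arctan e_k]=0$ for $k\le K$.
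\end{assumption}

Dependence within $\varepsilon$ and within $\nu$ is unrestricted. The arctangent condition normalizes location without requiring a moment. A \emph{structure} consists of $\alpha$, $\mu$, $c$, and the laws of $\varepsilon$ and $\nu$. An object is \emph{identified} if it takes the same value, almost surely for functions of $X$, in every structure that satisfies Assumption~\ref{a:model} and generates the observed distribution. The next two conditions are imposed on the true structure only.

Let $\Delta$ be the closed probability simplex in $\R^J$, let $\Delta^\circ$ be its relative interior, and write $p(x)=(P[D=j\mid X=x])_{j\le J}$.

\begin{assumption}[One thin tail]\label{a:tail}
For each $k\le K$, $E[\exp(-\theta e_k)]<\infty$ for all $\theta>0$ and for $\theta=\alpha$.
\end{assumption}

\begin{assumption}[Local variation]\label{a:supp}
If $f$ is real analytic on $\Delta^\circ$ and $f(p(X))=0$ almost surely, then $f=0$.
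\end{assumption}

For $\alpha>0$, Assumption~\ref{a:tail} leaves the upper tail free. It holds for nonnegative outcomes, and for log wages when wages are lognormal, Pareto or Fr\'echet. A thin upper tail is handled by changing the signs of $Y$ and $\alpha$. Assumption~\ref{a:supp} holds if the support of $p(X)$ contains an open subset of $\Delta^\circ$, however small. For $J=2$, one accumulation point in $\Delta^\circ$ suffices.

\subsection{Earnings equations and marginal distributions}

Put $W_j=\exp(\alpha\varepsilon_j)$. For $z\in\Delta$, define
\begin{equation}\label{eq:P}
P_j(z)=\frac{z_jW_j}{\sum_lz_lW_l},\qquad \Psi(z)=\bigl(E[P_j(z)]\bigr)_{j\le J}.
\end{equation}
Given $X=x$ and $(\varepsilon,\nu)$, alternative $j$ is chosen with probability $P_j(z(x))$, where $z_j(x)\propto\exp\{\alpha\mu_j(x)+c_j(x)\}$. Lemma~\ref{l:inv} shows that $\Psi$ is a homeomorphism of $\Delta$. Write $\zeta=\Psi^{-1}$ and define the selected distributions
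\begin{equation}
M_k(p;B)=E\bigl[\mathbf 1\{e_k\in B\}P_k(\zeta(p))\bigr],\qquad p\in\Delta.
\end{equation}
The data satisfy
\begin{equation}\label{eq:data}
P[Y\in B,\,D=k\mid X=x]=M_k\bigl(p(x);B-\mu_k(x)\bigr).
\end{equation}
Points $p$ on the boundary of $\Delta$ correspond to restricted menus, which are never observed.

\begin{prop}\label{p:marg}
Under Assumptions~\ref{a:model}--\ref{a:supp}, for each $k\le K$, the function $\mu_k$, the law of $e_k$, and the measures $M_k(p;\cdot)$ for all $p\in\Delta$ are identified.
\end{prop}

\begin{remark}[Mixed logit selection]
The proof does not use the relation between $W$ and $e$. It applies whenever $U_j=u_j(X)+\eta_j+\xi_j$ and the three vectors $(\eta,e)$, $X$ and $\xi$ are independent. It therefore also covers binary sample selection with $K=1$, and tastes $\eta$ that are correlated with skills.
\end{remark}

\subsection{Preferences and the joint distribution}

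Say that there is \emph{comparative advantage} if $\varepsilon_k-\varepsilon_l$ is nondegenerate for some $k,l\le K$.

\begin{theorem}[Identification without instruments]\label{t:main}
Suppose Assumptions~\ref{a:model}--\ref{a:supp} hold and there is comparative advantage. Then:
\begin{enumerate}
\item[(i)] $\alpha$ and the functions $\mu_k$ and $c_k$, $k\le K$, are identified.
\item[(ii)] For each $k\le K$, the joint law of $(e_k,\varepsilon_2-\varepsilon_1,\dots,\varepsilon_K-\varepsilon_1)$ is identified.
\item[(iii)] If perfect foresight is maintained, the joint law of $(Y_1^*,\dots,Y_K^*)$ given $X$ is identified. If also $K=J$, the whole structure is identified.
\end{enumerate}
\end{theorem}

Part (ii) gives the joint distribution of all ex ante returns together with any one potential outcome. When $K<J$, no claim is made about the utilities of the unrecorded alternatives. Under perfect foresight and given $\alpha$, the nonpecuniary components have the closed form
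\begin{equation}
c_k(x)=\log\frac{E[e^{-\alpha Y}\mathbf 1\{D=k\}\mid X=x]}{E[e^{-\alpha Y}\mathbf 1\{D=1\}\mid X=x]}.
\end{equation}
This is an exponential tilting identity of the kind used for nonignorable nonresponse (Kim and Yu, 2011). Most of the proof is devoted to identifying $\alpha$.

\begin{remark}[Comparative advantage is necessary]\label{r:deg}
Suppose all differences $\varepsilon_k-\varepsilon_l$, $k,l\le K$, are constant, and take any $\tilde\alpha\ne0$. Keep the potential outcomes unchanged, and set $\tilde\alpha(\tilde\varepsilon_j-\varepsilon_1)=\alpha(\varepsilon_j-\varepsilon_1)$ for $j>K$. The functions $\tilde c_j$ can then be chosen to preserve every difference $U_j-U_1$, so $\alpha$ is not identified. By Lemma~\ref{l:pair}(a), the data reveal whether this case occurs.
\end{remark}

\subsection{Nested logit selection}

The result extends to correlated tastes. Partition the alternatives into two or more known nests $N_m$, and replace Assumption~\ref{a:model}(ii) by
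\begin{equation}\label{eq:nest}
P[\xi\le y]=\exp\Bigl\{-\sum_m\Bigl(\sum_{j\in N_m}e^{-y_j/\lambda_m}\Bigr)^{\lambda_m}\Bigr\}.
\end{equation}
The parameters $\lambda_m\in(0,1]$ are unknown, with $\lambda_m=1$ for singleton nests.

\begin{prop}\label{p:nest}
Maintain the conditions of Theorem~\ref{t:main} with tastes \eqref{eq:nest}, $K=J$ and $\alpha>0$. Suppose every nonsingleton nest contains $k,l$ for which $\varepsilon_k-\varepsilon_l$ is nondegenerate. Then every $\lambda_m$ is identified, and the conclusions of Theorem~\ref{t:main} hold.
\end{prop}

\subsection{Limits of identification}

Identification can fail under exponential tails, however fast they decay. It can fail even when $\alpha$ is known and the choice probabilities have full support.

\begin{prop}\label{p:counter}
Let $J=K=2$ and let $X$ be a scalar with support $\R$. For every $\theta_0>0$, there are two observationally equivalent structures with perfect foresight and $\alpha=1$ that satisfy Assumptions~\ref{a:model} and~\ref{a:supp} and have $E[\exp(\theta_0|e_k|)]<\infty$ for $k=1,2$. One has $\varepsilon_1=\varepsilon_2$ and the other has comparative advantage. Their earnings equations differ by nonconstant functions.
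\end{prop}

\begin{remark}[Finitely many covariate values]
Assumption~\ref{a:supp} cannot be dropped. Let $J=K=2$, $\nu=0$, and let $X$ take $n$ values. Let $\varepsilon$ be uniform on an $N\times N$ grid with $N=2n+2$. Holding $(\alpha,\mu,c)$ fixed, the data and the normalizations impose at most $2nN+2<N^2$ linear restrictions on the grid probabilities. These probabilities can therefore be perturbed without changing the data.
\end{remark}

\begin{remark}[Unrestricted taste distributions]
Independence of tastes and skills is not enough by itself. Let $A$ and $B$ be i.i.d., bounded, symmetric and nondegenerate. Compare $\varepsilon=(A,-B)$ and $\alpha=1$ with $\varepsilon=(A,-A)$, $\alpha=1/2$, and taste shocks $(\xi_1+B,\xi_2)$. In both cases the unobserved part of $U_1-U_2$ is $A+B+\xi_1-\xi_2$. After adjusting $c_2$, exchangeability of $(A,B)$ makes the data identical, although the skill correlations are $0$ and $-1$.
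\end{remark}

\section{Estimation}\label{sec:est}

Maintain perfect foresight and $K=J$, and let $(Y_i,D_i,X_i)_{i=1}^n$ be i.i.d. Write $\vartheta=(\alpha,\mu,c,F)$, where $F$ is the law of $\varepsilon$, and define
\begin{equation}\label{eq:phi}
\phi_k(t,x;\vartheta)=\int e^{\ii t\{\mu_k(x)+\varepsilon_k\}}
\frac{\exp[\alpha\{\mu_k(x)+\varepsilon_k\}+c_k(x)]}{\sum_j\exp[\alpha\{\mu_j(x)+\varepsilon_j\}+c_j(x)]}\,dF(\varepsilon).
\end{equation}
Let $\mathcal N$ be the standard normal law on $\R^{d+1}$. The estimator $\hat\vartheta$ minimizes over a set $\Theta$ the integrated conditional moment criterion (Bierens, 1982)
\begin{equation}
Q_n(\vartheta)=\sum_k\int\Bigl|\frac1n\sum_{i=1}^ne^{\ii s'X_i}\bigl[\mathbf 1\{D_i=k\}e^{\ii tY_i}-\phi_k(t,X_i;\vartheta)\bigr]\Bigr|^2d\mathcal N(s,t).
\end{equation}

\begin{prop}\label{p:cons}
Let $\Theta$ be a set of structures satisfying Assumption~\ref{a:model}, with $\mu$ and $c$ bounded and continuous on the support of $X$. Suppose $\Theta$ is compact under convergence of $\alpha$, uniform convergence of $(\mu,c)$, and weak convergence of $F$. If the true structure $\vartheta_0$ belongs to $\Theta$ and satisfies the conditions of Theorem~\ref{t:main}, then $\hat\vartheta\to_p\vartheta_0$.
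\end{prop}

I do not derive a convergence rate. Because identification involves analytic continuation and deconvolution, precision should be expected to depend strongly on the range of the choice probabilities.

\section{Conclusion}\label{sec:concl}

With logit or nested logit tastes and one thin outcome tail, a single cross-section identifies the generalized Roy model. The dependence among potential outcomes is recoverable because each worker's choice responds to all of them, even though only one is recorded. Instruments, auxiliary measurements and independence across sectors are therefore unnecessary for identification in this model. The counterexamples show that the conditions on tails, covariate variation and tastes each play an essential role.

\appendix
\section{Technical proofs}

Tildes denote a second structure that satisfies Assumption~\ref{a:model} and generates the same data as the true one.

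\subsection{Choice probabilities and marginal distributions}

The first lemma extends the usual inversion of choice probabilities (Hotz and Miller, 1993; Norets and Takahashi, 2013) to the closed simplex.

\begin{lemma}\label{l:inv}
(a) For any bounded random variable $Z$, the map $z\mapsto E[ZP_j(z)]$ is continuous on $\Delta$ and real analytic on $\Delta^\circ$.
(b) For $z,z'\in\Delta^\circ$, the ratio $P_j(z)/P_j(z')$ lies between two positive constants.
(c) $\Psi$ is a homeomorphism of $\Delta$ that maps the relative interior of each face onto itself, and $\zeta$ is real analytic on $\Delta^\circ$.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. For complex $z$ with $|\arg z_l|<\pi/3$ for all $l$, we have $|\sum_lz_lW_l|\ge\frac12\sum_l|z_l|W_l$. Thus $P_j$ is holomorphic and bounded by $2$ on this set, which proves (a). For (b), use $P_j(z)/P_j(z')\le\max_l\,z_jz_l'/(z_j'z_l)$ and interchange $z$ and $z'$.

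For (c), note that $\Psi_j(z)>0$ if and only if $z_j>0$. Hence $\Psi(\Delta^\circ)=\Psi(\Delta)\cap\Delta^\circ$ is closed in $\Delta^\circ$. The function
\[
V(u)=E\log\Bigl(\sum_je^{u_j}W_j\Big/\sum_jW_j\Bigr)
\]
is finite, and its gradient is $\Psi(z)$ at $z\propto(e^{u_j})_j$. Its Hessian has negative off-diagonal entries and zero row sums, so it is positive definite on $\{u:\sum_ju_j=0\}$. Therefore $\Psi$ is injective on $\Delta^\circ$ and is a local analytic diffeomorphism. Its image is open and closed in $\Delta^\circ$, and so equals $\Delta^\circ$. The same argument applies to each face. Thus $\Psi$ is a continuous bijection of a compact set, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:marg}]
The two structures give the same conditional law of the data for all $x$ in a set $\mathcal X_0$ of probability one. For $x\in\mathcal X_0$ and $\theta>0$,
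\[
\ell(\theta,x):=E[e^{-\theta Y}\mathbf 1\{D=k\}\mid X=x]=e^{-\theta\mu_k(x)}E[e^{-\theta e_k}P_k(z(x))]
\]
is positive and finite. Lemma~\ref{l:inv}(b) bounds the ratio of the last expectation at $x$ to that at $x'$, above and away from zero, uniformly in $\theta$. Therefore
\[
\mu_k(x)-\mu_k(x')=-\lim_{\theta\to\infty}\theta^{-1}\log\{\ell(\theta,x)/\ell(\theta,x')\},\qquad x,x'\in\mathcal X_0.
\]
The second structure has the same finite $\ell$, so this formula also holds for $\tilde\mu_k$. Hence $\tilde\mu_k=\mu_k+\delta_k$ on $\mathcal X_0$ for a constant $\delta_k$.

Fix a Borel set $B$. By \eqref{eq:data}, $\tilde M_k(p;B)=M_k(p;B+\delta_k)$ at $p=p(x)$ for every $x\in\mathcal X_0$. By Lemma~\ref{l:inv}, both sides are analytic on $\Delta^\circ$ and continuous on $\Delta$. Assumption~\ref{a:supp} extends the equality to all of $\Delta$. At the $k$th vertex $P_k=\tilde P_k=1$, so $\tilde e_k$ has the law of $e_k-\delta_k$. The location normalization gives $\delta_k=0$.
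\end{proof}

\subsection{Two-sector menus}

Let $\Lambda(t)=e^t/(1+e^t)$ and $\Sigma=\{t\in\mathbb C:|\im t|<\pi\}$. On compact subsets of $\Sigma$, $\Lambda(t+r)$ is bounded uniformly in $r\in\R$. For real $s$ and $|\varphi|<\pi$,
\begin{equation}\label{eq:im}
\im\Lambda(s+\ii\varphi)=\frac{\sin\varphi}{2(\cosh s+\cos\varphi)}.
\end{equation}
The next lemma is Stieltjes inversion in logarithmic coordinates.

\begin{lemma}\label{l:st}
Let $m$ be a finite positive measure on $\R$. Then $g(t)=\int\Lambda(t+r)\,m(dr)$ is holomorphic on $\Sigma$, and its values on $\R$ determine $m$. If $g$ extends holomorphically to an open disc $\mathcal B$ centered on the line $\im t=\pi$, then $m$ has density $\pi^{-1}\im g(-r+\ii\pi)$ on the interval $\{r:-r+\ii\pi\in\mathcal B\}$.
\end{lemma}

\begin{proof}
Holomorphy follows from the uniform bound. By \eqref{eq:im}, for $0<\varphi<\pi$ the function $r\mapsto\pi^{-1}\im g(-r+\ii\varphi)$ is the convolution of $m$ with $\sin\varphi/\{2\pi(\cosh s+\cos\varphi)\}$. This positive kernel has mass $\varphi/\pi$. Its mass outside any neighborhood of zero vanishes as $\varphi\uparrow\pi$. The convolutions therefore converge weakly to $m$. Since the values of $g$ on $\R$ determine it on $\Sigma$, they determine $m$. If $g$ extends to $\mathcal B$, the convolutions converge locally uniformly on the stated interval to the stated density.
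\end{proof}

Write $L_k(\theta)=E[e^{-\theta e_k}]$ and $\chi_k(\theta)=E[e^{-\theta\nu_k}]$. Proposition~\ref{p:marg} gives $\tilde L_k=L_k$. By independence, $\chi_k$ and $\tilde\chi_k$ are finite wherever $L_k$ is.

\begin{lemma}\label{l:pair}
Suppose Assumptions~\ref{a:model}--\ref{a:supp} hold, and fix two recorded sectors, labeled $1$ and $2$.
(a) $\varepsilon_1-\varepsilon_2$ is degenerate if and only if $\tilde\varepsilon_1-\tilde\varepsilon_2$ is.
(b) If it is nondegenerate, then $\tilde\alpha=\alpha$.
(c) If $\tilde\alpha=\alpha$, then $\chi_1/\chi_2=\tilde\chi_1/\tilde\chi_2$ wherever $L_1$ and $L_2$ are finite.
\end{lemma}

\begin{proof}
Put $R=\alpha(\varepsilon_1-\varepsilon_2)$. For $\theta\ge0$ and $k=1,2$, define
\[
m_k^\theta(dr)=E[e^{-\theta e_k};R\in dr],\qquad
G_k(\theta,t)=E[e^{-\theta e_k}\Lambda(t+R)]=\int\Lambda(t+r)\,m_k^\theta(dr).
\]
Since $\varepsilon_1=\varepsilon_2+R/\alpha$ and $\nu$ is independent of $\varepsilon$,
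\begin{equation}\label{eq:link}
m_1^\theta(dr)=\frac{\chi_1(\theta)}{\chi_2(\theta)}\,e^{-\theta r/\alpha}\,m_2^\theta(dr).
\end{equation}
The same identity holds with tildes.

At $z=(\Lambda(t),1-\Lambda(t),0,\dots,0)$ we have $P_1(z)=\Lambda(t+R)=1-P_2(z)$. Define $h$ by $E[\Lambda(h(t)+\tilde R)]=E[\Lambda(t+R)]$. It is a bijection of $\R$ with $h'>0$. Applying Proposition~\ref{p:marg} on this edge of $\Delta$, and using $\tilde L_2=L_2$, gives
\begin{equation}\label{eq:match}
G_k(\theta,t)=\tilde G_k(\theta,h(t)),\qquad t\in\R,\quad\theta\ge0,\quad k=1,2.
\end{equation}

\emph{Step 1: $h$ extends holomorphically to $\Sigma$.} Take $\theta=|\tilde\alpha|$, and order the two sectors as $(k,l)$ so that $\tilde R=\theta(\tilde\varepsilon_k-\tilde\varepsilon_l)$. For real $w$,
\[
e^{-\theta\tilde\varepsilon_k}\Lambda(w+\tilde R)=e^we^{-\theta\tilde\varepsilon_l}\{1-\Lambda(w+\tilde R)\}.
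\]
Taking expectations at $w=h(t)$ and using \eqref{eq:match} yields
\[
e^{h(t)}=\frac{\tilde\chi_l(\theta)}{\tilde\chi_k(\theta)}\cdot\frac{G_k(\theta,t)}{L_l(\theta)-G_l(\theta,t)}.
\]
The numerator and denominator of the last fraction are holomorphic on $\Sigma$. They are positive on $\R$, and by \eqref{eq:im} they have nonzero imaginary parts elsewhere in $\Sigma$. Since $\Sigma$ is simply connected, the right side has a holomorphic logarithm that extends $h$. It satisfies $h(\bar t)=\overline{h(t)}$.

\emph{Step 2: if $h(\Sigma)\not\subset\Sigma$, the functions $\tilde G_k$ continue across $\partial\Sigma$.} The set $\Sigma'=\{t\in\Sigma:h'(t)\ne0\}$ is open and connected, because only a discrete set is removed, and it contains $\R$. Let $\mathcal O$ be the component of $\{t\in\Sigma':h(t)\in\Sigma\}$ that contains $\R$. By the identity theorem, \eqref{eq:match} holds on $\mathcal O$.

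Suppose $h(\Sigma)\not\subset\Sigma$. By the open mapping theorem, $|\im h|>\pi$ on a nonempty open set, so $\mathcal O\ne\Sigma'$. Hence $\mathcal O$ has a boundary point $t_0\in\Sigma'$, and necessarily $|\im h(t_0)|=\pi$. By conjugation, assume $\im h(t_0)=\pi$. Let $\tau:\mathcal B\to\Sigma'$ be the local inverse of $h$ with $\tau(h(t_0))=t_0$, where $\mathcal B$ is a disc of radius less than $\pi$ centered at $h(t_0)$. The set $\tau(\mathcal B\cap\Sigma)$ is connected, is mapped by $h$ into $\Sigma$, and meets $\mathcal O$. It therefore lies in $\mathcal O$, and
\begin{equation}\label{eq:cont}
\tilde G_k(\theta,w)=G_k(\theta,\tau(w)),\qquad w\in\mathcal B\cap\Sigma.
\end{equation}
The right side is holomorphic on all of $\mathcal B$. Neither $\mathcal B$ nor $\tau$ depends on $\theta$ or $k$.

\emph{Step 3: this continuation is impossible.} Let $I=\{r:-r+\ii\pi\in\mathcal B\}$ and $t_r=\tau(-r+\ii\pi)$. By \eqref{eq:im} and \eqref{eq:cont}, $\im\tau>0$ on $\mathcal B\cap\Sigma$. Since $h(\R)=\R$, the point $t_r$ is not real. Thus $0<\im t_r<\pi$ for $r\in I$. By Lemma~\ref{l:st}, $\tilde m_k^\theta$ has the positive continuous density
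\[
f_k(\theta,r)=\pi^{-1}E\bigl[e^{-\theta e_k}\im\Lambda(t_r+R)\bigr],\qquad r\in I.
\]
Fix $r\ne r'$ in $I$. Equation~\eqref{eq:link} for the second structure gives
\begin{equation}\label{eq:cross}
\frac{f_1(\theta,r)}{f_1(\theta,r')}\cdot\frac{f_2(\theta,r')}{f_2(\theta,r)}=e^{-\theta(r-r')/\tilde\alpha}\qquad\text{for all }\theta\ge0.
\end{equation}
By \eqref{eq:im}, $\im\Lambda(t_r+s)/\im\Lambda(t_{r'}+s)$ is positive and continuous in $s\in\R$, with finite positive limits at $\pm\infty$. It therefore lies between two positive constants. So does each ratio on the left of \eqref{eq:cross}, uniformly in $\theta$. The right side tends to $0$ or $\infty$ as $\theta\to\infty$, a contradiction. Hence $h(\Sigma)\subset\Sigma$.

\emph{Step 4: $h$ is a translation.} Steps 1--3 used only \eqref{eq:link}, \eqref{eq:match}, and the finiteness of $L_k=\tilde L_k$ on $[0,\infty)$. Interchanging the two structures, $h^{-1}$ also extends to a holomorphic map of $\Sigma$ into itself. The two extensions are mutually inverse by the identity theorem. With $b=h(0)\in\R$, the map $h-b$ is a conformal automorphism of $\Sigma$ that fixes $0$ and has positive derivative there. By the Schwarz lemma, it is the identity. Thus $h(t)=t+b$.

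\emph{Step 5: conclusion.} By \eqref{eq:match} and Lemma~\ref{l:st}, $m_k^\theta(dr)=E[e^{-\theta\tilde e_k};\tilde R+b\in dr]$. Taking $\theta=0$ proves (a). The measure $m_2^\theta$ has the same null sets as the law of $R$. For each $\theta>0$, \eqref{eq:link} therefore gives
\[
\frac{\chi_1(\theta)}{\chi_2(\theta)}\,e^{-\theta R/\alpha}=\frac{\tilde\chi_1(\theta)}{\tilde\chi_2(\theta)}\,e^{-\theta(R-b)/\tilde\alpha}\qquad\text{almost surely}.
\]
If $R$ is nondegenerate, this forces $\tilde\alpha=\alpha$, proving (b).

If $\tilde\alpha=\alpha$, the display becomes $\chi_1\tilde\chi_2=e^{\theta b/\alpha}\tilde\chi_1\chi_2$. The shocks have mean zero, and $|e^{-\theta v}-1|/\theta\le|v|+e^{-v}$ for $0<\theta\le1$. By dominated convergence, each of the four transforms is $1+o(\theta)$ as $\theta\downarrow0$. Hence $b=0$. By uniqueness of Laplace transforms, $\nu_1+\tilde\nu_2$ and $\tilde\nu_1+\nu_2$ have the same law when the summands are taken to be independent. This proves (c).
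\end{proof}

\subsection{The joint distribution}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:marg} identifies the $\mu_k$. Lemma~\ref{l:pair}(b), applied to a pair with a nondegenerate difference, identifies $\alpha$. Lemma~\ref{l:pair}(c) and Assumption~\ref{a:tail} then identify $\chi_k(\alpha)/\chi_1(\alpha)$ for every $k\le K$. By \eqref{eq:P}, whenever $p_k>0$,
\begin{equation}\label{eq:tilt}
\int e^{-\alpha y}M_k(p;dy)=\chi_k(\alpha)\,\zeta_k(p)\,E\Bigl[1\Big/\sum_j\zeta_j(p)W_j\Bigr].
\end{equation}
The left side is positive, finite and identified, and the last expectation does not depend on $k$. Thus $\zeta_k(p)/\zeta_1(p)$ is identified whenever $p_1,p_k>0$. At $p=p(x)$, this ratio equals $\exp[\alpha\{\mu_k(x)-\mu_1(x)\}+c_k(x)]$. This proves (i).

On the relative interior of the face spanned by alternatives $1,\dots,K$, these ratios determine $\zeta$, and hence $\Psi$. For $u\in\R^K$, take $z\propto(e^{u_1},\dots,e^{u_K},0,\dots,0)$. The logit formula gives
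\[
M_k(\Psi(z);B)=P\bigl[e_k\in B,\ \alpha(\varepsilon_l-\varepsilon_k)+\xi_l-\xi_k\le u_k-u_l\text{ for all }l\le K,\ l\ne k\bigr].
\]
Varying $u$ and $B$ identifies the joint law of $e_k$ and $(\alpha(\varepsilon_l-\varepsilon_k)+\xi_l-\xi_k)_{l\ne k}$. The vector $\xi$ is independent of $(\varepsilon,\nu)$, and its characteristic function $\prod_j\Gamma(1-\ii t_j)$ has no zeros. Dividing characteristic functions identifies the law of $(e_k,(\varepsilon_l-\varepsilon_k)_{l\ne k})$, which proves (ii). Under perfect foresight $e_k=\varepsilon_k$, so (iii) follows from (i) and (ii).
\end{proof}

\subsection{Nested logit selection}

\begin{proof}[Proof of Proposition~\ref{p:nest}]
Put $S_m(z)=\sum_{j\in N_m}(z_jW_j)^{1/\lambda_m}$ and $T(z)=\sum_mS_m(z)^{\lambda_m}$. For $j\in N_m$, replace \eqref{eq:P} by
\[
P_j(z)=\frac{(z_jW_j)^{1/\lambda_m}}{S_m(z)}\cdot\frac{S_m(z)^{\lambda_m}}{T(z)},
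\]
with $P_j(z)=0$ when $z_j=0$. This is continuous on $\Delta$. Each factor is holomorphic and bounded by $2$ when all $|\arg z_l|<(\pi/3)\min_m\lambda_m$, and each changes by a bounded ratio between two points of $\Delta^\circ$. The function $V(u)=E\log\{T(e^{u_1},\dots,e^{u_J})/T(1,\dots,1)\}$ has gradient $\Psi$, and its Hessian again has negative off-diagonal entries and zero row sums. Lemma~\ref{l:inv} and Proposition~\ref{p:marg} therefore hold with the same proofs.

Apart from Proposition~\ref{p:marg}, Lemma~\ref{l:pair} uses only the model on an edge of $\Delta$. That model is binary logit, with coefficient $\alpha$ across nests and $\alpha/\lambda_m$ within $N_m$. Some difference across nests is nondegenerate, since otherwise all differences would be constant. The lemma thus identifies $\alpha$, each $\lambda_m$, and all ratios $\chi_k/\chi_l$ on $(0,\infty)$. For $j\in N_m$ and $z=\zeta(p)\in\Delta^\circ$,
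\[
\int e^{-\alpha y/\lambda_m}M_j(p;dy)=\chi_j(\alpha/\lambda_m)\,z_j^{1/\lambda_m}E[S_m(z)^{\lambda_m-1}/T(z)].
\]
Hence $\delta_j(p)=\log\zeta_j(p)-\log\tilde\zeta_j(p)$ is the same for all $j$ in a nest.

The function $H(p)=\sum_jp_j\log\zeta_j(p)-V(\log\zeta(p))$ has differential $\sum_j\log\zeta_j(p)\,dp_j$. So $H-\tilde H$ has differential $\sum_j\delta_j\,dp_j$, which vanishes along each convex set on which the nest shares are fixed. Thus $H-\tilde H$ depends only on the nest shares, and so do its directional derivatives $\delta_j-\delta_l$.

Keeping these shares fixed, let $p$ tend to a point $p^*$ supported on one alternative from each nest. On that face the model is multinomial logit, so \eqref{eq:tilt} gives $\zeta(p^*)=\tilde\zeta(p^*)$. By continuity, $\delta_j(p)-\delta_l(p)=0$ for these alternatives, and hence for all $j,l$. Therefore $\zeta=\tilde\zeta$, which identifies $c$.

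Finally, \eqref{eq:nest} is the law of $\xi_j=\lambda_m(\xi_j'+\log Z_m)$, $j\in N_m$, where the $\xi_j'$ are standard Gumbel, $E[e^{-sZ_m}]=\exp(-s^{\lambda_m})$, and all these variables are independent (Cardell, 1997). Since $\xi_j$ is Gumbel, $\lambda_m\log Z_m$ has characteristic function $\Gamma(1-\ii t)/\Gamma(1-\ii\lambda_mt)$. The characteristic function of $\xi$ is thus known and has no zeros. The deconvolution in the proof of Theorem~\ref{t:main} completes the argument.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Both structures have $\alpha=1$, $c=0$ and $\nu=0$. The location normalization can be met afterward by moving constants from $\varepsilon_k$ to $\mu_k$. Choose an integer $N>\theta_0+1$ and a number $\rho>1$ such that $\psi=\arccos(1/\rho)$ satisfies $N\psi<\pi/2$. Let
\[
g(v)=C\,(v+2+v^{-1})^{-N},
\]
where $C$ makes $g$ a density on $(0,\infty)$. The function $g$ is holomorphic on $\re v>0$. If $|\arg v|\le\psi$, then $v+2+v^{-1}$ lies in the same sector and has real part at least $(|v|+2+|v|^{-1})/\rho$. Hence
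\begin{equation}\label{eq:pos}
0<\re g(v)\le\rho^Ng(|v|).
\end{equation}

\emph{First structure.} Let $W_1=W_2$ have density $g$, and let $\mu_1(x)=x=-\mu_2(x)$. Then $p_1(x)=\Lambda(2x)$, so Assumption~\ref{a:supp} holds. Given $X=x$, the subdensities of $e^Y$ at $w$ on $\{D=1\}$ and $\{D=2\}$ are
\begin{equation}\label{eq:first}
\frac{g(we^{-x})}{2\cosh x}\qquad\text{and}\qquad\frac{g(we^{x})}{2\cosh x}.
\end{equation}

\emph{Second structure.} Let $\tilde\mu_1(x)=\sigma=-\tilde\mu_2(x)$, where $\sinh\sigma=\rho\sinh x$. Consider the circle $q=\rho+\sqrt{\rho^2-1}\,e^{\ii\omega}$, $0\le\omega<2\pi$. On it $|q|^2+1=2\rho\re q$, so $|\arg q|\le\psi$. Give $(\omega,\tilde W_1)$ the density
\[
(\omega,y)\mapsto\frac{\rho}{2\pi|q|^2}\re g(y/q),
\]
and put $\tilde W_2=\tilde W_1/|q|^2$. This density is positive by \eqref{eq:pos}, and its total mass is checked below. The pair $(\omega,\tilde W_2)$ then has density $(\rho/2\pi)\re g(yq)$. Sector~1 is chosen with probability $e^\sigma|q|^2/(e^\sigma|q|^2+e^{-\sigma})$. The two subdensities of $e^Y$ are therefore
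\begin{equation}\label{eq:second}
\frac\rho{2\pi}\int_0^{2\pi}\frac{\re g(we^{-\sigma}/q)}{e^\sigma|q|^2+e^{-\sigma}}\,d\omega
\qquad\text{and}\qquad
\frac\rho{2\pi}\int_0^{2\pi}\frac{\re g(we^{\sigma}q)}{e^\sigma|q|^2+e^{-\sigma}}\,d\omega.
\end{equation}

\emph{Equivalence.} Put $a=e^{x-\sigma}$ and $\kappa=\rho\cosh x-\cosh\sigma$. Then $\kappa>0$, because $\rho^2\cosh^2x-\cosh^2\sigma=\rho^2-1$. Also $\kappa=\rho e^{x}-e^{\sigma}=\rho e^{-x}-e^{-\sigma}$, so $\rho-a=\kappa e^x$ and $\rho a-1=\kappa e^{-\sigma}$. Consequently,
\begin{align*}
\rho^2-1-(a-\rho)^2&=a(\rho-a)+(\rho a-1)=2\kappa a\cosh x>0,\\
\rho|q-a|^2&=(\rho-a)|q|^2+a(\rho a-1)=\kappa a\,(e^\sigma|q|^2+e^{-\sigma}).
\end{align*}
Thus $a$ lies inside the circle, and the Poisson kernel at $a$ is
\[
\frac{\rho^2-1-(a-\rho)^2}{|q-a|^2}=\frac{2\rho\cosh x}{e^\sigma|q|^2+e^{-\sigma}}.
\]
The numerators in \eqref{eq:second} are harmonic in $q$ on $\re q>0$, which contains the closed disc. By Poisson's formula, the two expressions equal $g(we^{-\sigma}/a)/(2\cosh x)$ and $g(we^\sigma a)/(2\cosh x)$. These are the subdensities in \eqref{eq:first}. Integrating their sum over $w$ also shows that the proposed density has mass one.

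The difference $\tilde\varepsilon_1-\tilde\varepsilon_2=2\log|q|$ is nondegenerate, and $\sigma-x$ is nonconstant. By \eqref{eq:pos}, the variables $W_k$ and $\tilde W_k$ have finite moments of every order in $(-N-1,N-1)$. This interval contains $[-\theta_0,\theta_0]$.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Proposition~\ref{p:cons}]
The integrand in \eqref{eq:phi} is bounded by one and is jointly continuous in $(\alpha,\mu(x),c(x),\varepsilon)$. Hence $\phi_k(t,x;\cdot)$ is continuous on the compact metric space $\Theta$. For each $(s,t)$, the sample average in $Q_n$ is bounded by two and converges to its expectation uniformly on $\Theta$, by the uniform law of large numbers. Bounded convergence gives $\sup_\Theta|Q_n-Q|\to_p0$, where $Q$ is the continuous population criterion. By uniqueness of Fourier transforms, $Q(\vartheta)=0$ exactly when $\vartheta$ generates the observed distribution. By Theorem~\ref{t:main}, this happens only at $\vartheta_0$. Compactness bounds $Q$ away from zero outside each neighborhood of $\vartheta_0$, so $\hat\vartheta\to_p\vartheta_0$.
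\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbring, J. H. and J. J. Heckman (2007). Econometric evaluation of social programs, Part III. \emph{Handbook of Econometrics} 6B, Chapter 72.

Arellano, M. and S. Bonhomme (2017). Quantile selection models with an application to understanding changes in wage inequality. \emph{Econometrica} 85, 1--28.

Bayer, P., S. Khan and C. Timmins (2011). Nonparametric identification and estimation in a Roy model with common nonpecuniary returns. \emph{Journal of Business \& Economic Statistics} 29, 201--215.

Bierens, H. J. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.

Cardell, N. S. (1997). Variance components structures for the extreme-value and logistic distributions with application to models of heterogeneity. \emph{Econometric Theory} 13, 185--213.

Carneiro, P., K. T. Hansen and J. J. Heckman (2003). Estimating distributions of treatment effects with an application to the returns to schooling and measurement of the effects of uncertainty on college choice. \emph{International Economic Review} 44, 361--422.

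D'Haultf{\oe}uille, X. and A. Maurel (2013a). Inference on an extended Roy model, with an application to schooling decisions in France. \emph{Journal of Econometrics} 174, 95--106.

D'Haultf{\oe}uille, X. and A. Maurel (2013b). Another look at the identification at infinity of sample selection models. \emph{Econometric Theory} 29, 213--224.

Fox, J. T., K. Kim, S. P. Ryan and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166, 204--212.

French, E. and C. Taber (2011). Identification of models of the labor market. \emph{Handbook of Labor Economics} 4A, 537--617.

Heckman, J. J. and B. E. Honor\'e (1990). The empirical content of the Roy model. \emph{Econometrica} 58, 1121--1149.

Hotz, V. J. and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60, 497--529.

Kennan, J. and J. R. Walker (2011). The effect of expected income on individual migration decisions. \emph{Econometrica} 79, 211--251.

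Kim, D. (2026). Identification and estimation of semiparametric multilayered sample selection models. arXiv:2605.25519.

Kim, J. K. and C. L. Yu (2011). A semiparametric estimation of mean functionals with nonignorable missing data. \emph{Journal of the American Statistical Association} 106, 157--165.

Lamadon, T., M. Mogstad and B. Setzler (2022). Imperfect competition, compensating differentials, and rent sharing in the US labor market. \emph{American Economic Review} 112, 169--212.

Lee, J. H. and B. G. Park (2023). Nonparametric identification and estimation of the extended Roy model. \emph{Journal of Econometrics} 235, 1087--1113.

Lee, S. and A. Lewbel (2013). Nonparametric identification of accelerated failure time competing risks models. \emph{Econometric Theory} 29, 905--919.

Mourifi\'e, I., M. Henry and R. M\'eango (2020). Sharp bounds and testability of a Roy model of STEM major choices. \emph{Journal of Political Economy} 128, 3220--3283.

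Norets, A. and S. Takahashi (2013). On the surjectivity of the mapping between utilities and choice probabilities. \emph{Quantitative Economics} 4, 149--155.

Roy, A. D. (1951). Some thoughts on the distribution of earnings. \emph{Oxford Economic Papers} 3, 135--146.

Wang, A. (2023). Sieve BLP: A semi-nonparametric model of demand for differentiated products. \emph{Journal of Econometrics} 235, 325--351.

Wu, F. and Y. Xin (2024). Estimating nonseparable selection models: A functional contraction approach. arXiv:2411.01799.
}

\end{document}
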